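\documentclass[a4paper, 12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Mo}{Mo}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\dist}{dist}

\title{The maximum Mostar index of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the conjecture of Do\v{s}li\'c, Martinjak, \v{S}krekovski, Tipuri\'c Spu\v{z}evi\'c and Zubac that a complete split graph has the largest Mostar index among connected graphs on $n$ vertices, and we find all extremal graphs for every $n \geq 3$. In particular, the Mostar index is always less than $4n^3/27$. We also prove a Tur\'an-type theorem: among connected $K_{r+1}$-free graphs of given order, only complete multipartite graphs attain the maximum.
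\end{abstract}

\section{Introduction}\label{intro}

In~\cite{DMSTZ}, Do\v{s}li\'c, Martinjak, \v{S}krekovski, Tipuri\'c Spu\v{z}evi\'c and Zubac introduced a measure of how unevenly the edges of a graph divide its vertices, and conjectured which graph of a given order is the most uneven. Here we prove their conjecture.

For an edge~$uv$ of a connected graph~$G$, let $n_G(u,v)$ be the number of vertices that are strictly closer to~$u$ than to~$v$. The \emph{Mostar index} of~$G$ is
\[
\Mo(G) = \sum_{uv \in E(G)} \abs{n_G(u,v) - n_G(v,u)}.
\]
Much has been written about this index since 2018, mostly for trees, other sparse graphs and graphs arising in chemistry; see the survey~\cite{AD}. The most basic extremal question about it, however, has remained open.

\begin{question}
How large can the Mostar index of a connected graph on $n$ vertices be?
\end{question}

If $G$ has diameter at most~$2$, then $\Mo(G)$ is equal to Albertson's \emph{irregularity}~\cite{Alb},
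\[
\irr(G) = \sum_{uv \in E(G)} \abs{d(u) - d(v)}.
\]
Thus, a complete multipartite graph with parts of sizes $n_1$, $\ldots\,$,~$n_r$, where $r \geq 2$, has Mostar index
\begin{equation}\label{eq:multipartite}
\sum_{i < j} n_i n_j \abs{n_i - n_j}.
\end{equation}
This suggests taking one large part and many very small ones. For $1 \leq a \leq n - 1$, the \emph{complete split graph}~$S_{n,a}$ consists of a clique on $a$ vertices, an independent set on $n - a$ vertices and all edges between the two. By~\eqref{eq:multipartite},
\begin{equation}\label{eq:split}
\Mo(S_{n,a}) = a(n - a)(n - a - 1),
\end{equation}
which is $4n^3/27 - O(n^2)$ when $a = \lfloor n/3 \rfloor$. The following is Conjecture~20 of~\cite{DMSTZ}, in the form in which it is stated in~\cite{RLGT}.

\begin{conjecture}\label{conj:Mostar}
For $n \geq 3$, no connected graph on $n$ vertices has a larger Mostar index than $S_{n, \lfloor n/3 \rfloor}$.
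\end{conjecture}

Albertson~\cite{Alb} showed that $\irr(G) < 4n^3/27$, and Abdo, Cohen and Dimitrov~\cite{ACD} described the graphs of maximum irregularity. This deals with graphs of diameter at most~$2$. Miklavi\v{c}, Pardey, Rautenbach and Werner~\cite{MPRW1} proved the bound~$4n^3/27$ for split graphs. For general graphs, Geneson and Tsai~\cite{GT} obtained $\Mo(G) \leq (5/24 + o(1))n^3$. The best bound known so far is due to Miklavi\v{c}, Pardey, Rautenbach and Werner~\cite{MPRW2}.

\begin{theorem}\label{thm:known}
If $G$ is a connected graph on $n$ vertices, then
\[
\Mo(G) \leq \sum_{uv \in E(G)} \bigl(n - \min\{d(u), d(v)\}\bigr) \leq \left(\dfrac{2}{\sqrt{3}} - 1\right) n^3.
\]
\end{theorem}

The constant here is $0.1547\ldots$, whereas $4/27 = 0.1481\ldots$. It is also shown in~\cite{MPRW2} that the second inequality is asymptotically sharp, so the conjecture cannot be reached through the sum in the middle. More recently, an attempt to find a counterexample by reinforcement learning was unsuccessful~\cite{RLGT}.

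Our main result is that Conjecture~\ref{conj:Mostar} holds for every~$n$.

\begin{theorem}\label{thm:main}
Let $n \geq 3$ and let $a = \lfloor n/3 \rfloor$. If $G$ is a connected graph on $n$ vertices, then
\[
\Mo(G) \leq a(n - a)(n - a - 1) < \dfrac{4n^3}{27}.
\]
The first inequality is an equality if and only if $G \cong S_{n,a}$, or $n \equiv 2 \pmod{3}$ and $G \cong S_{n,a+1}$.
\end{theorem}

In fact, we shall prove a stronger statement that takes the number of edges into account. Theorem~\ref{thm:main} is the case $a = \lfloor n/3 \rfloor$, $\lambda = 0$.

\begin{theorem}\label{thm:size}
Let $1 \leq a \leq n - 2$ and let $\lambda$ be a real number such that $n - 3a - 2 \leq \lambda < n - 3a + 1$. If $G$ is a connected graph on $n$ vertices, then
\[
\Mo(G) - \lambda e(G) \leq \Mo(S_{n,a}) - \lambda e(S_{n,a}).
\]
Equality holds if and only if $G \cong S_{n,a}$, or $\lambda = n - 3a - 2$ and $G \cong S_{n,a+1}$.
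\end{theorem}

It follows that every complete split graph has a strictly larger Mostar index than any other connected graph with the same numbers of vertices and edges. The corresponding problem for the irregularity was solved by Hansen and M\'elot~\cite{HM}.

The extremal graphs in Theorem~\ref{thm:main} contain very large cliques, so one may ask what happens when these are forbidden. Only the bipartite case seems to have been studied. Geneson and Tsai~\cite{GT} refuted a second conjecture from~\cite{DMSTZ} by noting that a complete bipartite graph can have Mostar index $\sqrt{3}\,n^3/18 - O(n)$, and it was shown in~\cite{MPRW1} that no bipartite graph exceeds $\sqrt{3}\,n^3/18$. For the irregularity, upper bounds in terms of the clique number appear in~\cite{Alb,ZL}. We prove the following analogue of Tur\'an's theorem for both parameters.

\begin{theorem}\label{thm:Turan}
Let $r \geq 2$ and $n \geq 3$. Every graph that maximises the Mostar index among connected $K_{r+1}$-free graphs on $n$ vertices is complete multipartite. So is every graph that maximises the irregularity among $K_{r+1}$-free graphs on $n$ vertices. Both maxima are equal to the largest value of~\eqref{eq:multipartite} over non-negative integers $n_1$, $\ldots\,$,~$n_r$ with sum~$n$.
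\end{theorem}

For $r = 2$, this makes the bipartite bound of~\cite{MPRW1} exact and extends it to all triangle-free graphs.

\begin{corollary}\label{cor:Mantel}
If $G$ is a connected triangle-free graph on $n \geq 3$ vertices, then
\[
\Mo(G) \leq \max_{1 \leq a \leq n/2} a(n - a)(n - 2a) \leq \dfrac{\sqrt{3}}{18}\, n^3,
\]
where the maximum is over integers~$a$. Only complete bipartite graphs attain equality in the first inequality. \qed
\end{corollary}

Our approach has parallels with the work of Tyomkyn and Uzzell~\cite{TU} on pairs of vertices at distance~$k$. They apply the degree-sum proof of Mantel's theorem to a problem about distances, and then sharpen it in two ways: by counting the vertices that are `unaffiliated' with a given pair, and by finding central vertices that contribute less than the others. Both refinements have counterparts below. The device of ordering the vertices by degree and charging each edge to its end of smaller degree was already used for the Mostar index in~\cite{GT,MPRW2}.

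\section{Preliminaries}\label{prelim}

In this section, we bound the Mostar index by a quantity that does not involve distances, and we write that quantity as a sum with one term for each vertex. This gives a quick bound of~$n^3/6$, and we shall see where that bound is wasteful.

All graphs are finite and simple. We write $N(v)$ for the neighbourhood of~$v$, $N[v]$ for $N(v) \cup \{v\}$, and $e(U)$ for the number of edges inside a vertex set~$U$. An edgeless graph is regarded as complete multipartite with one part.

Let $G$ be a graph on $n$ vertices, not necessarily connected. Following~\cite{TU}, we call a vertex \emph{unaffiliated} with an edge~$uv$ if it lies outside $N(u) \cup N(v)$. Note that $u$ and $v$ themselves lie in this union. The number of vertices unaffiliated with~$uv$ is
\begin{equation}\label{eq:nu}
\nu(uv) = n - d(u) - d(v) + \abs{N(u) \cap N(v)}.
\end{equation}
Set
\[
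t(G) = \sum_{uv \in E(G)} \nu(uv) \quad \text{and} \quad R(G) = \irr(G) + t(G).
\]
Then $t(G)$ is the number of triples of vertices that span exactly one edge. In particular, $t(G) = 0$ if and only if non-adjacency is an equivalence relation, that is, if and only if $G$ is complete multipartite.

\begin{lemma}\label{lem:R}
If $G$ is connected, then $\Mo(G) \leq R(G)$. If $G$ has diameter at most~$2$, then $\Mo(G) = \irr(G) = R(G) - t(G)$.
\end{lemma}

\begin{proof}
Let $uv$ be an edge. Since the distances from any vertex to $u$ and to~$v$ differ by at most~$1$,
\[
n_G(u,v) - n_G(v,u) = \sum_{z \in V(G)} \bigl(\dist(z,v) - \dist(z,u)\bigr).
\]
The terms for $z = u$ and $z = v$ cancel, and a common neighbour of $u$ and~$v$ contributes~$0$. A vertex of $N[u] \setminus N[v]$ contributes~$1$ and a vertex of $N[v] \setminus N[u]$ contributes~$-1$. Hence, the vertices of $N(u) \cup N(v)$ contribute $d(u) - d(v)$ in total. Each unaffiliated vertex contributes at most~$1$ in absolute value, and contributes~$0$ if the diameter is at most~$2$. Both assertions follow by taking absolute values and summing over the edges.
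\end{proof}

Now fix an ordering $v_1$, $\ldots\,$,~$v_n$ of the vertices. We call it a \emph{degree ordering} if $d(v_1) \geq \cdots \geq d(v_n)$. Let $B(v)$ be the set of neighbours of~$v$ that come before~$v$, and let $b(v) = \abs{B(v)}$. For $U \subseteq V(G)$, define
\begin{equation}\label{eq:Phi}
\Phi(U) = \abs{U}\bigl(n - 2\abs{U}\bigr) + 3e(U) - 2\sum_{u \in U} b(u).
\end{equation}
It will help to have a second expression for~$\Phi$. Let
\[
f(U) = \sum_{u \in U} \abs{B(u) \setminus U},
\]
so that $f(U) = 0$ precisely when $U$ contains all earlier neighbours of its members. Since $\sum_{u \in U} b(u) = e(U) + f(U)$, we have
\begin{equation}\label{eq:Phi2}
\Phi(U) = \abs{U}\bigl(n - 2\abs{U}\bigr) + e(U) - 2f(U).
\end{equation}

The next lemma is the basis of all our proofs. It starts from the familiar sum of~\eqref{eq:nu} over the edges, which yields Mantel's theorem and the triangle bound of Nordhaus and Stewart~\cite{NS}.

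\begin{lemma}\label{lem:identity}
For every ordering of the vertices of~$G$,
\[
R(G) \geq \sum_{v \in V(G)} \Phi\bigl(B(v)\bigr).
\]
For a degree ordering, equality holds.
\end{lemma}

\begin{proof}
Consider the sum
\[
Q = \sum_{v \in V(G)} \sum_{u \in B(v)} \bigl(d(u) - d(v) + \nu(uv)\bigr).
\]
Every edge appears in it once, so $Q \leq R(G)$, with equality for a degree ordering. By~\eqref{eq:nu}, the summand is $n - 2d(v) + \abs{N(u) \cap N(v)}$. Therefore, if $T$ is the number of triangles in~$G$, then
\begin{equation}\label{eq:Q}
Q = \sum_{v \in V(G)} b(v)\bigl(n - 2d(v)\bigr) + 3T.
\end{equation}
Counting each triangle at its last vertex gives $T = \sum_v e(B(v))$. Also, a vertex~$u$ belongs to exactly $d(u) - b(u)$ of the sets~$B(v)$, and so
\[
\sum_{u \in V(G)} b(u)d(u) = \sum_{v \in V(G)} b(v)^2 + \sum_{v \in V(G)} \sum_{u \in B(v)} b(u).
\]
Substituting these two identities into~\eqref{eq:Q}, we obtain $Q = \sum_v \Phi(B(v))$.
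\end{proof}

For an integer $p \geq 0$, let
\begin{equation}\label{eq:g}
g(p) = p(n - 2p) + \dbinom{p}{2} = \sum_{j=1}^{p} (n - 3j + 1).
\end{equation}
By~\eqref{eq:Phi2}, we have $\Phi(U) \leq g(\abs{U})$, with equality if and only if $U$ is a clique and $f(U) = 0$. Combining this with Lemma~\ref{lem:identity} gives the following.

\begin{corollary}\label{cor:g}
For a degree ordering,
\[
R(G) \leq \sum_{v \in V(G)} g\bigl(b(v)\bigr).
\]
Equality holds if and only if, for every vertex~$v$, the set~$B(v)$ is a clique and $f(B(v)) = 0$. \qed
\end{corollary}

Since $g(p) = p(2n - 1 - 3p)/2 < n^2/6$, we see at once that $\Mo(G) < n^3/6$. This is weaker than Theorem~\ref{thm:known}, but it assumes that every vertex has about $n/3$ earlier neighbours, and the first vertices in the ordering cannot have that many. These vertices will play the part of the interior vertices of~\cite{TU}. The saving that they provide turns out to be exactly what is needed.

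\section{Proof of Theorems \ref{thm:main} and~\ref{thm:size}}\label{proofmain}

The inequality will follow from Corollary~\ref{cor:g} and the fact that $b(v_i) \leq i - 1$. In the case of equality, we shall first find $a$ vertices that are adjacent to all others. The graph then has diameter at most~$2$, and the second part of Lemma~\ref{lem:R} identifies it.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
By~\eqref{eq:split} and a direct calculation, $\Mo(S_{n,1}) = (n - 1)(n - 2)$ and, for $2 \leq j \leq n - 1$,
\[
\Mo(S_{n,j}) - \Mo(S_{n,j-1}) = (n - j)(n - 3j + 1).
\]
Set $c_j = n - 3j + 1 - \lambda$. Since $e(S_{n,\ell}) = \sum_{j=1}^{\ell} (n - j)$, it follows that
\begin{equation}\label{eq:target}
\Mo(S_{n,\ell}) - \lambda e(S_{n,\ell}) = \sum_{j=1}^{\ell} c_j (n - j) \quad \text{for } 1 \leq \ell \leq n - 1.
\end{equation}
By the hypothesis on~$\lambda$, we have $c_j > 0$ for $j \leq a$ and $c_j < 0$ for $j \geq a + 2$. Moreover, $c_{a+1} \leq 0$, with equality if and only if $\lambda = n - 3a - 2$. In particular, \eqref{eq:target} shows that the graphs named in the theorem attain equality.

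Take a degree ordering $v_1$, $\ldots\,$,~$v_n$ of~$G$. For $1 \leq j \leq n - 1$, let $m_j$ be the number of vertices~$v$ with $b(v) \geq j$. Then $\sum_j m_j = e(G)$. None of $v_1$, $\ldots\,$,~$v_j$ is counted by~$m_j$, so $m_j \leq n - j$. By Lemma~\ref{lem:R}, Corollary~\ref{cor:g} and~\eqref{eq:g},
\begin{equation}\label{eq:chain}
\Mo(G) - \lambda e(G) \leq R(G) - \lambda e(G) \leq \sum_{j=1}^{n-1} c_j m_j \leq \sum_{j=1}^{a} c_j (n - j).
\end{equation}
In view of~\eqref{eq:target}, this is the required inequality.

Suppose that equality holds throughout~\eqref{eq:chain}. From the last step, $m_j = n - j$ for $j \leq a$ and $m_j = 0$ for $j \geq a + 2$. Hence,
\begin{equation}\label{eq:bvalues}
b(v_i) = i - 1 \text{ for } i \leq a \quad \text{and} \quad b(v_i) \in \{a, a + 1\} \text{ for } i > a.
\end{equation}
Furthermore, the value~$a + 1$ can occur only if $\lambda = n - 3a - 2$.

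By~\eqref{eq:bvalues}, the set $K = \{v_1, \ldots, v_a\}$ is a clique. Let $v \notin K$, and list the elements of~$B(v)$ in order as $u_1$, $\ldots\,$,~$u_p$, where $p \geq a$. By the case of equality in Corollary~\ref{cor:g}, $B(v)$ is a clique and $f(B(v)) = 0$. This means that $B(u_j) = \{u_1, \ldots, u_{j-1}\}$, so that $b(u_j) = j - 1$. For $j \leq a$, \eqref{eq:bvalues} now forces $u_j = v_j$. Thus, each vertex of~$K$ is adjacent to all other vertices of~$G$, and $G$ has diameter at most~$2$.

Since $\Mo(G) = R(G)$, Lemma~\ref{lem:R} gives $t(G) = 0$. Hence, $G$ is complete multipartite, and so is $F = G - K$. By~\eqref{eq:bvalues}, each vertex of~$F$ has at most one earlier neighbour in~$F$, so $F$ has no cycle. Therefore, $F$ is either edgeless or a star. In the first case, $G \cong S_{n,a}$. In the second, $G \cong S_{n,a+1}$ and some vertex has $a + 1$ earlier neighbours, whence $\lambda = n - 3a - 2$.
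\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n \geq 3$ and $a = \lfloor n/3 \rfloor$, we have $1 \leq a \leq n - 2$ and $n - 3a \in \{0, 1, 2\}$. So we may apply Theorem~\ref{thm:size} with $\lambda = 0$, and the condition $\lambda = n - 3a - 2$ becomes $n \equiv 2 \pmod{3}$. Finally, $a(n - a)(n - a - 1) < a(n - a)^2 \leq 4n^3/27$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Turan}}\label{proofTuran}

We shall maximise $R$ over all $K_{r+1}$-free graphs, in two stages. First, we choose a $K_r$-free set on which $\Phi$ is as large as possible and make it the neighbourhood of every vertex outside it. This is a symmetrisation in the spirit of Zykov~\cite{Zyk}, with $\Phi$ in place of the degree. The chosen set will contain at most a third of the vertices. Second, we show that in a set this small, the number of edges outweighs everything else, so that Erd\H{o}s's proof of Tur\'an's theorem~\cite{Erd} can be applied to it.

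Let $G$ be a graph on $n$ vertices with a fixed ordering. If $W$ is a set of $w$ vertices and $x \notin W$, then by~\eqref{eq:Phi},
\[
\Phi(W \cup \{x\}) - \Phi(W) = n - 4w - 2 + 3\abs{N(x) \cap W} - 2b(x).
\]
As $\abs{N(x) \cap W} \leq w$, we always have
\begin{equation}\label{eq:addany}
\Phi(W \cup \{x\}) - \Phi(W) \leq n - 2.
\end{equation}
If $x$ comes after every vertex of~$W$, then also $\abs{N(x) \cap W} \leq b(x)$, and so
\begin{equation}\label{eq:addlast}
\Phi(W \cup \{x\}) - \Phi(W) \leq n - 3w - 2.
\end{equation}

For a graph~$H$, let $H \vee \overline{K_m}$ be obtained from~$H$ by adding $m$ pairwise non-adjacent vertices, each joined to all of~$H$. For $U \subseteq V(G)$, let $G_U = G[U] \vee \overline{K_{n - \abs{U}}}$, regarded as a graph on~$V(G)$.

\begin{lemma}\label{lem:symmetrise}
Let $G$ be a graph on $n$ vertices with a degree ordering, and let $U$ be a set of $s$ vertices. Then
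\[
R(G_U) - R(G) \geq (n - 2s + 2) f(U) + \sum_{v \notin U} \Bigl(\Phi(U) - \Phi\bigl(B(v)\bigr)\Bigr),
\]
where $f$, $\Phi$ and~$B$ refer to~$G$.
\end{lemma}

\begin{proof}
Order $G_U$ by listing the vertices of~$U$ first, in their original order. Let $B'$, $b'$, $f'$ and~$\Phi'$ refer to this ordered graph. If $v \notin U$, then $B'(v) = U$. Since $f'(U) = 0$, \eqref{eq:Phi2} gives
\[
\Phi'\bigl(B'(v)\bigr) = \Phi(U) + 2f(U).
\]
If $v \in U$, then $B'(v) = B(v) \cap U$. The two graphs have the same edges inside~$U$, and $b'(u) \leq b(u)$ for all $u \in U$. So, by~\eqref{eq:Phi} and repeated use of~\eqref{eq:addany},
\[
\Phi'\bigl(B'(v)\bigr) \geq \Phi\bigl(B(v) \cap U\bigr) \geq \Phi\bigl(B(v)\bigr) - (n - 2)\abs{B(v) \setminus U}.
\]
Summing over all vertices and applying Lemma~\ref{lem:identity} to~$G_U$, we find that
\[
R(G_U) \geq (n - s)\bigl(\Phi(U) + 2f(U)\bigr) + \sum_{v \in U} \Phi\bigl(B(v)\bigr) - (n - 2)f(U).
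\]
It remains to subtract $R(G) = \sum_v \Phi(B(v))$.
\end{proof}

We turn to the second stage. Let $H$ have $s$ vertices and let $m \geq s$. In $H \vee \overline{K_m}$, a triple spanning exactly one edge must lie in~$H$. The difference of the degrees along an edge of~$H$ is unchanged, while along each of the $m$ new edges at $v \in V(H)$ it is $d_H(v) + m - s$. Hence,
\begin{equation}\label{eq:join}
R\bigl(H \vee \overline{K_m}\bigr) = R(H) + 2m\, e(H) + ms(m - s).
\end{equation}

The next lemma limits how much $R$ can drop when $H$ is made complete multipartite. The partition in its proof is due to Erd\H{o}s~\cite{Erd}. The comparison between the numbers of deleted and added edges is the observation behind F\"uredi's stability theorem~\cite{Fur}.

\begin{lemma}\label{lem:majorise}
Let $H$ be a $K_r$-free graph on $s$ vertices that is not complete multipartite. Then there is a complete multipartite graph~$H^*$ on~$V(H)$ with at most $r - 1$ parts such that $e(H^*) > e(H)$ and
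\[
R(H) - R(H^*) < 4s\bigl(e(H^*) - e(H)\bigr).
\]
\end{lemma}

\begin{proof}
Set $W_1 = V(H)$. As long as $W_i$ is non-empty, choose a vertex~$x_i$ of maximum degree in~$H[W_i]$, and set $W_{i+1} = W_i \cap N(x_i)$ and $V_i = W_i \setminus W_{i+1}$. The vertices~$x_i$ form a clique, so this partitions $V(H)$ into at most $r - 1$ sets~$V_i$. Let $H^*$ be the complete multipartite graph with these parts, and let $\sigma(v)$ be the size of the part containing~$v$.

Let $D = E(H) \setminus E(H^*)$ and $A = E(H^*) \setminus E(H)$. Write $d_D(v)$ and $d_A(v)$ for the numbers of pairs in $D$ and in~$A$ that contain~$v$. For $v \in V_i$, let $d_A^+(v)$ be the number of pairs in~$A$ that join $v$ to~$W_{i+1}$. Such a vertex has $d_D(v) + \abs{W_{i+1}} - d_A^+(v)$ neighbours in~$W_i$. By the choice of~$x_i$, this is at most~$\abs{W_{i+1}}$, so
\begin{equation}\label{eq:DA}
d_D(v) \leq d_A^+(v) \quad \text{for all } v \in V(H).
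\end{equation}
Each pair in~$A$ is counted by $d_A^+$ at exactly one of its ends. Summing~\eqref{eq:DA} therefore gives $2\abs{D} \leq \abs{A}$. Since $H \neq H^*$, it follows that $A \neq \emptyset$ and that
\begin{equation}\label{eq:eta}
\eta := e(H^*) - e(H) = \abs{A} - \abs{D} \geq \abs{A}/2 > 0.
\end{equation}
Define
\[
X = \sum_{v \in V(H)} \sigma(v) d_D(v) \quad \text{and} \quad Y = \sum_{uv \in A} \max\{\sigma(u), \sigma(v)\}.
\]
Then $Y > 0$, and \eqref{eq:DA} shows that $X \leq Y$.

We first estimate $\irr(H)$. The degree of~$v$ in~$H^*$ is $s - \sigma(v)$, so $d_H(v) = s - \sigma(v) - \varepsilon(v)$, where $\varepsilon(v) = d_A(v) - d_D(v)$. Note that $\varepsilon(v) \geq 0$ by~\eqref{eq:DA}, and that $\sum_v \varepsilon(v) = 2\eta$. The two ends of a pair in~$D$ have the same value of~$\sigma$. Hence,
\begin{align*}
\irr(H) &\leq \sum_{uv \in E(H)} \bigl(\abs{\sigma(u) - \sigma(v)} + \varepsilon(u) + \varepsilon(v)\bigr) \\
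&= \irr(H^*) - \sum_{uv \in A} \abs{\sigma(u) - \sigma(v)} + \sum_{v \in V(H)} d_H(v) \varepsilon(v).
\end{align*}
For the last sum, we have
\[
\sum_{v} d_H(v) \varepsilon(v) \leq \sum_{v} \bigl(s - \sigma(v)\bigr) \varepsilon(v) = 2s\eta - \sum_{uv \in A} \bigl(\sigma(u) + \sigma(v)\bigr) + X.
\]
Since $\abs{x - y} + x + y = 2\max\{x, y\}$, we conclude that
\begin{equation}\label{eq:irrbd}
\irr(H) \leq \irr(H^*) + 2s\eta + X - 2Y.
\end{equation}

Next, consider a triple that spans exactly one edge of~$H$. If it lies inside one part, then it contains a pair from~$D$. Otherwise, it spans at least two edges of~$H^*$, and so contains a pair from~$A$. Thus, using~\eqref{eq:eta},
\begin{equation}\label{eq:tbd}
t(H) \leq \sum_{uv \in D} \sigma(u) + s\abs{A} \leq \dfrac{X}{2} + 2s\eta.
\end{equation}
As $t(H^*) = 0$, adding \eqref{eq:irrbd} and~\eqref{eq:tbd} yields
\[
R(H) - R(H^*) \leq 4s\eta + \dfrac{3X}{2} - 2Y \leq 4s\eta - \dfrac{Y}{2} < 4s\eta. \qedhere
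\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Turan}]
Let $M$ be the maximum of~$R$ over all $K_{r+1}$-free graphs on $n$ vertices, connected or not. Let $G$ be any such graph with $R(G) = M$, and fix a degree ordering of~$G$. We shall show that $M$ is attained by a complete multipartite graph and that $G$ has diameter at most~$2$.

Call a set $U \subseteq V(G)$ \emph{admissible} if $G[U]$ is $K_r$-free, and \emph{optimal} if it maximises~$\Phi$ among admissible sets. Every set~$B(v)$ is admissible, as is every subset of an admissible set. The set~$\{v_1\}$ is admissible and $\Phi(\{v_1\}) = n - 2 > 0 = \Phi(\emptyset)$, so optimal sets are non-empty.

Let $U$ be optimal and let $x$ be its last vertex. By~\eqref{eq:addlast},
\begin{equation}\label{eq:small}
0 \leq \Phi(U) - \Phi(U \setminus \{x\}) \leq n - 3\abs{U} + 1.
\end{equation}
In particular, $n - 2\abs{U} + 2 > 0$, so every term on the right-hand side in Lemma~\ref{lem:symmetrise} is non-negative. On the other hand, $G_U$ is $K_{r+1}$-free, so $R(G_U) \leq M$. Hence, for every optimal set~$U$,
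\begin{equation}\label{eq:optimal}
R(G_U) = M, \quad f(U) = 0, \quad \text{and} \quad B(v) \text{ is optimal for all } v \notin U.
\end{equation}

Now let $S$ be a smallest optimal set, and put $s = \abs{S}$, $m = n - s$ and $H = G[S]$. For $U = S$, the first inequality in~\eqref{eq:small} is strict. Thus, $3s \leq n$, that is, $m \geq 2s$. If $H$ were not complete multipartite, then Lemma~\ref{lem:majorise} and~\eqref{eq:join} would give a $K_{r+1}$-free graph $H^* \vee \overline{K_m}$ with
\[
R\bigl(H^* \vee \overline{K_m}\bigr) - R(G_S) > (2m - 4s)\bigl(e(H^*) - e(H)\bigr) \geq 0,
\]
contradicting $R(G_S) = M$. So $G_S$ is complete multipartite, with at least two and at most $r$ parts, and $\Mo(G_S) = \irr(G_S) = R(G_S) = M$. Both $\Mo$ and $\irr$ are bounded above by~$R$, so both maxima in the theorem are equal to~$M$. This also proves that $M$ is the largest value of~\eqref{eq:multipartite}.

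To bound the diameter of~$G$, let $v \in S$. Since $f(S) = 0$, the set~$B(v)$ is contained in $S \setminus \{v\}$, and so is too small to be optimal. By~\eqref{eq:optimal}, $v$ must then belong to every optimal set. For each $w \notin S$, the set~$B(w)$ is optimal, so $S \subseteq B(w)$. Thus, $G$ contains all edges between $S$ and its complement. Both sets are non-empty, so $G$ has diameter at most~$2$.

Finally, suppose that a $K_{r+1}$-free graph~$G$ on $n$ vertices satisfies $\Mo(G) = M$ or $\irr(G) = M$. Then $R(G) = M$, so $G$ has diameter at most~$2$ by what we have just shown. By Lemma~\ref{lem:R}, $\Mo(G) = \irr(G) = M - t(G)$. Hence, $t(G) = 0$, and $G$ is complete multipartite.
\end{proof}

\section{Discussion}\label{disc}

The proof of the inequality in Theorem~\ref{thm:main} uses connectivity only in Lemma~\ref{lem:R}. It therefore shows that every graph on $n \geq 3$ vertices satisfies
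\[
\irr(G) + t(G) \leq \irr\bigl(S_{n, \lfloor n/3 \rfloor}\bigr).
\]
In other words, Albertson's bound survives the addition of the number of triples that span exactly one edge.

For $r \geq 3$, Theorem~\ref{thm:Turan} reduces the problem to maximising~\eqref{eq:multipartite}, but we have not determined the optimal part sizes. In contrast to Tur\'an's theorem, it does not pay to make the small parts equal. For instance, if $0 < h < x$ and $x + h \leq y$, then replacing parts of sizes $x$, $x$,~$y$ by parts of sizes $x - h$, $x + h$,~$y$ changes the index by $2h(x^2 - h^2 - hy)$. This is positive whenever $h$ is small compared with~$x^2/y$.

Theorem~\ref{thm:size} gives the exact maximum for graphs with $e(S_{n,a})$ edges, but not for the sizes strictly between $e(S_{n,a})$ and $e(S_{n,a+1})$. It would be interesting to know the extremal graphs for those sizes. It would also be interesting to find the maximum Mostar index among graphs of maximum degree at most~$cn$, where $0 < c < 1$ is fixed. An upper bound for this problem is given in~\cite{MPRW2}.

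\end{document}
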